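\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{times,geometry,amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ric}{\mathrm{Ric}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dvg}{div}
\newcommand{\ol}{\overline}
\newcommand{\wh}{\widehat}
\numberwithin{equation}{section}

\title{\bfseries A short construction of optimal coordinates\\ for Ricci-flat conifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

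\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Kr\"oncke and Szab\'o on the order with which an asymptotically conical or conically singular Ricci-flat end approaches its tangent cone. The proof uses the radial gauge and ordinary differential equations in place of a slice theorem and weighted Fredholm theory. The order we obtain is at least theirs and involves only the transverse traceless spectrum of the link. In particular, Ricci-flat ALE manifolds of dimension $n$ have order $n$. The same equations also yield the indicial roots of the Lichnerowicz Laplacian.
\end{abstract}

\section{Introduction and main results}

Many Ricci-flat manifolds are modeled on a cone, either at infinity \cite{Kro89,CH13} or near an isolated singularity \cite{HS17}. How fast the metric approaches the cone depends on the coordinates, and one wants coordinates in which it does so as fast as possible. For asymptotically locally Euclidean (ALE) manifolds, this problem goes back to \cite{BKN89,CT94}. For general cones, Kr\"oncke and Szab\'o \cite{KS22} constructed coordinates whose order is given by spectral data of the link.

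Their proof has three parts. They diagonalize the Lichnerowicz Laplacian on the cone, prove a global slice theorem for the Bianchi gauge in weighted Sobolev spaces, and then eliminate the Lie derivatives which survive in this gauge. The aim of this paper is to prove their theorem (Theorem~\ref{thm:order} below) without any of the three. The indicial roots, which are their other main result, are then no longer needed, but they follow quickly from the same equations.

\subsection{Indicial roots of the Lichnerowicz Laplacian}

Let $n\geq3$ and let $(\wh M^{n-1},\wh g)$ be closed and connected with $\ric_{\wh g}=(n-2)\wh g$, so that the cone metric $\ol g=dr^2+r^2\wh g$ is Ricci-flat. On the link $\wh M$, we denote by
\begin{itemize}
\item $\lambda_1<\lambda_2<\dots$ the positive eigenvalues of the Laplace--Beltrami operator,
\item $\mu_1<\mu_2<\dots$ the eigenvalues of $\nabla^*\nabla$ on divergence-free 1-forms, omitting the value $n-2$, which belongs to Killing fields,
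\item $\kappa_1<\kappa_2<\dots$ the eigenvalues of the Einstein operator on trace-free and divergence-free symmetric 2-tensors (TT-tensors).
\end{itemize}
The solutions of $\alpha(\alpha+n-2)=\nu$ are
\[
\xi_\pm(\nu)=-\frac{n-2}{2}\pm\sqrt{\frac{(n-2)^2}{4}+\nu}\in\C,
\]
and we put
\[
I=\{\xi_\pm(\kappa_i)\mid i\geq1\},\qquad
J=\{\xi_\pm(\mu_i+1)-1,\ \xi_\pm(\lambda_i)-2,\ \xi_\pm(\lambda_i)\mid i\geq1\}\cup\{-n,0\}.
\]
A complex tensor field $H$ on the cone is \emph{homogeneous of degree $\alpha$} if $\ol\nabla_{r\partial_r}H=\alpha H$. The \emph{indicial set} of an operator consists of the degrees of the nonzero homogeneous elements of its kernel.

\begin{thm}[{cf.\ \cite[Theorem~1.1]{KS22}}]\label{thm:indicial}
Suppose that the link is not the unit sphere. The indicial set of the Lichnerowicz Laplacian $\ol\Delta_L$ is
\begin{itemize}
\item[(i)] $I\cup J\cup(J+2)$ on all symmetric 2-tensors,
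\item[(ii)] $I\cup J$ on tensors in linearized Bianchi gauge,
\item[(iii)] $I$ on tensors in linearized Bianchi gauge which are not Lie derivatives of $\ol g$.
\end{itemize}
\end{thm}

The sphere is treated in Remark~\ref{rem:sphere}. The sets in (i) and (ii) are those of \cite{KS22}. In (iii), the first arXiv version of \cite{KS22} also lists the numbers $\xi_\pm(\lambda_i)$, but the corresponding tensors are Lie derivatives. For example, on $\R^n$ the solutions of degree $\xi_+(\lambda_1)=1$ have linear coefficients, and every symmetric 2-tensor with linear coefficients is the Lie derivative of $\ol g$ along a quadratic vector field.

\subsection{The order of Ricci-flat conifolds}

We use the terminology of \cite{KS22}.

\begin{defn}
An end $N$ of a Riemannian manifold $(M^n,g)$ is \emph{asymptotically conical} (AC) of order $\tau>0$ if there is a diffeomorphism $\varphi:N\to(R,\infty)\times\wh M$ with
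\[
|\ol\nabla^j(\varphi_*g-\ol g)|_{\ol g}=O(r^{-\tau-j})\qquad\text{as }r\to\infty,\text{ for all }j\geq0.
\]
It is \emph{weakly of order $\tau$} if this holds with $O(r^{-\tau-j}\log r)$. It is \emph{conically singular} (CS) of order $\tau>0$ if there is a diffeomorphism $\varphi:N\to(0,R)\times\wh M$ for which the same norms are $O(r^{\tau-j})$ as $r\to0$. We call $\varphi$ a \emph{chart}. A \emph{conifold} consists of a compact set and finitely many ends, each of which is AC or CS of some positive order.
\end{defn}

The cone is \emph{resonance-dominated} if $-\frac{(n-2)^2}{4}$ is one of the $\kappa_i$ and no $\kappa_i$ lies in $(-\frac{(n-2)^2}{4},0)$. Set
\[
\zeta_+=\min\big(\re I\cap(0,\infty)\big),\qquad \zeta_-=\min\big(\re(-I)\cap(0,\infty)\big).
\]
For a resonance-dominated cone, $\zeta_-=\frac{n-2}{2}$. If the link has no nonzero TT-tensors, we set $\zeta_\pm=\infty$, and ``of order $\infty$'' means ``of every finite order''.

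\begin{thm}\label{thm:order}
Let $N$ be an end of a Ricci-flat conifold, modeled on the Ricci-flat cone over $(\wh M,\wh g)$.
\begin{itemize}
\item[(i)] If $N$ is AC, then it is of order $\zeta_-$, unless the cone is resonance-dominated, in which case it is weakly of order $\frac{n-2}{2}$.
\item[(ii)] If $N$ is CS, then it is of order $\zeta_+$.
\end{itemize}
\end{thm}

The orders in \cite[Theorem~1.7]{KS22} are the same minima, taken with the larger set $I\cup\{\xi_\pm(\lambda_i)\mid i\geq1\}$ in place of $I$. They are therefore at most $\zeta_\pm$, and Theorem~\ref{thm:order} contains that theorem. Our proof uses the metric only on the end in question.

\begin{cor}[{\cite[Theorems~1.14 and~1.15]{KS22}}]\label{cor:flat}
If the tangent cone is flat, then a Ricci-flat CS end is of order $2$ and a Ricci-flat AC end is of order $n$. This applies to Ricci-flat orbifolds and to Ricci-flat ALE manifolds.
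\end{cor}

Let us describe the argument. In a chart of order $\tau$, we may neglect all terms of order $2\tau$, so the problem is linear. Two integrations in $r$ remove the radial components of $g-\ol g$. The radial components of the equation $\ric=0$ then make the trace and the divergence of what remains negligible, except for one multiple of $r^{-1}$, which a further change of chart removes. The tangential components reduce to an ordinary differential equation whose exponents are the elements of $I$. Thus the order doubles until it reaches $\zeta_\pm$. Since this takes finitely many steps, no gauge condition has to be solved exactly, and loss of derivatives does no harm.

Several of the ideas have precedents. The radial gauge is the Riemannian form of the synchronous gauge of Lifshitz \cite{Lif46}, and it is a familiar principle in cosmological perturbation theory \cite{Lif46,Bar80} that in vacuum only the tensor modes are not pure gauge. Rates governed by the TT-spectrum appear for Lorentzian cones in \cite{AM11} and for cylindrical ends in \cite{YZ25}. Improving a rate by means of the quadratic remainder is standard, see \cite{CT94,KS22}. Biquard and Hein \cite{BH19} remove Lie derivatives by time-one flows and obtain a tangential TT leading term on four-dimensional ALE spaces; see \cite{WY25} for ALE expansions in higher dimensions. Both papers work with the Bianchi gauge. Homogeneous solutions modulo gauge on Minkowski space are studied in \cite[Section~7]{Hin23}. In the proof of Theorem~\ref{thm:indicial}, the use of commuting operators and of the symmetry of the indicial set is taken from \cite{KS22}, as is the argument for Lemma~\ref{lem:forms}. No result of \cite{KS22} is assumed.

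\subsection{Structure of the paper}

Section~\ref{sec:notation} collects standard formulas. In Subsection~\ref{subsec:radial}, we linearize the Ricci tensor in the radial gauge, and in Subsection~\ref{subsec:indicial}, we deduce Theorem~\ref{thm:indicial}. Section~\ref{sec:coordinates} contains the proofs of Theorem~\ref{thm:order} and Corollary~\ref{cor:flat}. It does not use Subsection~\ref{subsec:indicial}.

\section{Notations, conventions and formulas}\label{sec:notation}

We write $\Delta=\nabla^*\nabla$ on functions, $\Delta_1=\nabla^*\nabla$ on 1-forms, and $\Delta_E=\nabla^*\nabla-2\mathring R$ for the Einstein operator. Further, $\delta=-\dvg$, its adjoint is $\delta^*\omega=\frac12\cL_{\omega^\sharp}g$, and $\omega\odot\eta=\omega\otimes\eta+\eta\otimes\omega$. The Bianchi operator is $B=\delta+\frac12d\tr$, and its kernel is the linearized Bianchi gauge. If $\ric_g=cg$, then by \cite[Theorem~1.174]{Bes87} and \cite{Lic61},
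\begin{gather}
2\,\frac{d}{ds}\Big|_{s=0}\big[\ric_{g+sk}-c(g+sk)\big]=\Delta_Ek-2\delta^*Bk,\label{eq:lin}\\
\tr\Delta_E=(\Delta-2c)\tr,\quad \delta\Delta_E=(\Delta_1-c)\delta,\quad \Delta_1d=d(\Delta-c),\quad 2B\delta^*=\Delta_1-c.\label{eq:comm}
\end{gather}
From now on, operators with a bar belong to the cone, where $c=0$ and $\ol\Delta_E=\ol\Delta_L$. Operators without a bar belong to the link, where $c=n-2$, and so do the $L^2$-product $(\cdot,\cdot)$ and its norm $\|\cdot\|$. On the link, we identify vector fields and 1-forms. If $\Delta v=\lambda v$, the Bochner formula gives
\[
\Big\|\nabla^2v+\frac{\lambda}{n-1}v\wh g\Big\|^2=\frac{n-2}{n-1}\,\lambda(\lambda-n+1)\|v\|^2 .
\]
Hence $\lambda_1\geq n-1$, and
\begin{equation}\label{eq:bochner}
\Delta v=(n-1)v\quad\Longleftrightarrow\quad\nabla^2v=-v\wh g.
\end{equation}
By Obata's theorem \cite{Oba62}, which we need only for Theorem~\ref{thm:indicial}, a nonzero such $v$ exists only on the unit sphere.

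We put $t=\log r$, so that $\ol g=r^2\tilde g$ with the cylinder metric $\tilde g=dt^2+\wh g$. A prime denotes $\partial_t$. A symmetric 2-tensor splits as
\[
h=h_{tt}\,dt^2+\theta\odot dt+h^\top,
\]
where $h_{tt}$, $\theta$ and $h^\top$ are $t$-dependent tensors on the link. We call $h$ \emph{tangential} if $h=h^\top$.

\section{Ricci-flat cones and the radial gauge}\label{sec:cones}

\subsection{The linearized Ricci tensor}\label{subsec:radial}

We write perturbations of $\ol g$ as $r^2h$ and define
\[
\cR h=\frac{d}{ds}\Big|_{s=0}\ric_{\ol g+sr^2h},\qquad \cK X=r^{-2}\cL_X\ol g.
\]
Since the cone is Ricci-flat, $\cR\cK=0$. For $X=f\partial_t+Y$ with $Y$ tangent to the link,
\begin{equation}\label{eq:K}
\cK X=2f\tilde g+\cL_X\tilde g=2(f'+f)\,dt^2+(Y'+df)\odot dt+2f\wh g+2\delta^*Y.
\end{equation}
So $h-\cK X$ is tangential if and only if
\begin{equation}\label{eq:gauge}
f'+f=\tfrac12h_{tt},\qquad Y'=\theta-df.
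\end{equation}
For $a\in C^\infty(\wh M)$, the field $X_a=e^{-t}(a\partial_t+\nabla a)$ solves these equations with $h=0$, and
\begin{equation}\label{eq:residual}
\cK X_a=2e^{-t}(a\wh g+\nabla^2a),\qquad \tr\cK X_a=2e^{-t}(n-1-\Delta)a.
\end{equation}

\begin{lem}\label{lem:ricci}
Let $k$ be tangential and $u=\tr k$. The three components of $-2\cR k$ are
\begin{align}
&(u'+u)',\label{eq:R1}\\
&(\delta k+du)',\label{eq:R2}\\
&k''+(n-2)k'-\Delta_Ek+u'\wh g+\delta^*(2\delta k+du).\label{eq:R3}
\end{align}
\end{lem}

\begin{proof}
Let $\gamma(t)$ be a family of metrics on $\wh M$ and $S=\frac12\gamma^{-1}\gamma'$. The level sets of $r$ in the metric $dr^2+r^2\gamma$ have shape operator $A=r^{-1}(1+S)$. The Riccati, Codazzi and Gauss equations give
\begin{align*}
\ric(\partial_t,\partial_t)&=-r^2(\partial_r\tr A+\tr A^2)=-\tr S'-\tr S-\tr S^2,\\
\ric(\partial_t,\cdot)|_{T\wh M}&=r(\dvg_\gamma A-d\tr A)=\dvg_\gamma S-d\tr S,\\
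\ric^\top&=\ric_\gamma-r^2\gamma\big(\partial_rA+(\tr A)A\big)\\
&=\ric_\gamma-(n-2)\gamma-\gamma\big(S'+(n-2)S+(\tr S)(1+S)\big).
\end{align*}
Insert $\gamma=\wh g+sk$, so that $S=\frac s2k'+O(s^2)$, and use \eqref{eq:lin} on the link.
\end{proof}

\subsection{Homogeneous solutions}\label{subsec:indicial}

In this subsection, the link is not the unit sphere. The tensor $r^2h$ is homogeneous of degree $\alpha$ if and only if $h'=\alpha h$. A vector field $X$ is homogeneous of degree $\alpha+1$ if and only if $X'=\alpha X$.

\begin{prop}\label{prop:homogeneous}
If $\cR h=0$ and $h'=\alpha h$, then $h=\cK X+k$, where $k$ is a tangential TT-tensor with $k'=\alpha k$ and $\Delta_Ek=\alpha(\alpha+n-2)k$. If $\alpha\neq0$, we can arrange $X'=\alpha X$.
\end{prop}

\begin{proof}
We solve \eqref{eq:gauge} and put $k=h-\cK X$, so that \eqref{eq:R1}--\eqref{eq:R3} vanish. It is enough to achieve $k'=\alpha k$, $u=0$ and $\delta k=0$, as \eqref{eq:R3} then gives the eigenvalue equation.

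If $\alpha\neq0,-1$, then \eqref{eq:gauge} has a solution with $X'=\alpha X$. Now \eqref{eq:R1} gives $u=0$ and \eqref{eq:R2} gives $\delta k=0$.

If $\alpha=-1$, write $h_{tt}=2e^{-t}a$ and take $f=te^{-t}a$ and $Y=(t+1)e^{-t}da-\theta$. Then $e^tk+2t(a\wh g+\nabla^2a)$ is independent of $t$, and \eqref{eq:R1} gives $\Delta a=(n-1)a$. So $a=0$, $X'=-X$ and $k'=-k$. Since $n-1-\Delta$ is invertible, we can add a field as in \eqref{eq:residual} to $X$ and achieve $u=0$. Then \eqref{eq:R2} gives $\delta k=0$.

If $\alpha=0$, take $f=\frac12h_{tt}$ and $Y=tZ+W$, where $Z=\theta-df$ and $W$ is independent of $t$. Then $k'=-2\delta^*Z$ is independent of $t$. By \eqref{eq:R1} and \eqref{eq:R2}, $\delta\delta^*Z=0$, so $k'=0$. By the splitting of symmetric 2-tensors into $\ker\delta\oplus\operatorname{im}\delta^*$ \cite{BE69}, we may choose $W$ so that $\delta k=0$. The trace of \eqref{eq:R3} then reads $\Delta u=(n-2)u$, and $u=0$ because $\lambda_1\geq n-1$.
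\end{proof}

In a radially parallel frame, $\ol\Delta_1$ and $\ol\Delta_L$ have the form $-\partial_r^2-\frac{n-1}{r}\partial_r+r^{-2}\Box$ with $\Box$ elliptic and self-adjoint on the link. Thus $\alpha$ is an indicial root exactly when $\alpha(\alpha+n-2)$ is an eigenvalue of $\Box$. In particular, both indicial sets are invariant under the reflection $\alpha\mapsto2-n-\alpha$.

\begin{lem}\label{lem:forms}
The indicial set of $\ol\Delta_1$ is $J+1$.
\end{lem}

\begin{proof}
If $\delta\omega=0$ and $\Delta_1\omega=\mu\omega$, then $r^{\beta+1}\omega$ is coclosed of degree $\beta$, and
\[
\ol\Delta_1(r^{\beta+1}\omega)=\ol\delta d(r^{\beta+1}\omega)=\big(\mu+n-2-(\beta+1)(\beta+n-3)\big)r^{\beta-1}\omega .
\]
This vanishes for $\beta=\xi_\pm(\mu+1)$. If $\Delta v=\lambda v$, then $d(r^{\xi_\pm(\lambda)}v)$ is harmonic of degree $\xi_\pm(\lambda)-1$ and equals $\xi_\pm(\lambda)v\,dr+dv$ at $r=1$. These two sections span the same space as $v\,dr$ and $dv$. By the Hodge decomposition, the eigensections of $\Box$ we have found are therefore complete. Their degrees and the reflections of these degrees form the set $J+1$. Here Killing fields and constants contribute only $1$ and $1-n$.
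\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:indicial}]
By \eqref{eq:lin}, the equations $\ol\Delta_L(r^2h)=0$ and $\cR h=0$ are equivalent if $\ol B(r^2h)=0$.

(iii) Let $e$ be a TT-eigentensor for $\kappa_i$ and let $\alpha=\xi_\pm(\kappa_i)$. Then $\cR(r^\alpha e)=0$ by Lemma~\ref{lem:ricci}. The tensor $r^{2+\alpha}e$ is trace-free on the cone, and its divergence is $r^\alpha\delta e+r^{\alpha-1}(\tr e)\,dr=0$. It is not a Lie derivative, because $e$ is $L^2$-orthogonal to the tangential part of \eqref{eq:K}. The converse is Proposition~\ref{prop:homogeneous}.

(ii) The root $0\in J$ is realized by $\ol g$, so let $\alpha\notin I\cup\{0\}$. By Proposition~\ref{prop:homogeneous} and $2\ol B\,\ol\delta^*=\ol\Delta_1$, the gauged solutions of degree $\alpha$ are exactly the tensors $\cL_X\ol g$ with $X$ harmonic of degree $\alpha+1$. In view of Lemma~\ref{lem:forms}, it remains to see that $\cK X=0$ forces $X=0$. By \eqref{eq:K}, it implies $(\alpha+1)f=0$ and $\alpha Y=-df$. This settles $\alpha\neq-1$. For $\alpha=-1$, it also implies $\nabla^2f=-f\wh g$, and so $f=0$.

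(i) If $H\in\ker\ol\Delta_L$ has degree $\alpha$, then $\ol BH$ is harmonic of degree $\alpha-1$ by \eqref{eq:comm}. So a nonzero $H$ is either gauged, and $\alpha\in I\cup J$, or else $\alpha\in J+2$. Conversely, $J+1$ is invariant under the reflection. Hence $J+2$ is the reflection of $J$ and consists of indicial roots.
\end{proof}

\begin{rem}\label{rem:sphere}
For the unit sphere, $\ol\Delta_L$ acts componentwise on $\R^n$, so the set in (i) is $\{0,1,\dots\}\cup\{2-n,1-n,\dots\}$. The arguments for (ii) and (iii) remain valid for $\alpha\neq-1$, and there is no nonzero gauged solution of degree $-1$. Indeed, a harmonic tensor of this degree exists only for $n=3$ and is $A/r$ with $A$ constant, and the gauge condition $A=\frac12(\ol\tr A)\ol g$ gives $A=0$. So (iii) is unchanged, and $-1$ has to be deleted in (ii). This exception is also noted in \cite[Subsection~3.4]{KS22}.
\end{rem}

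\section{Optimal coordinates for conifolds}\label{sec:coordinates}

\subsection{Analysis on an end}

We treat both kinds of ends together: $t\to+\infty$ on an AC end and $t\to-\infty$ on a CS end. All estimates refer to a closed half-cylinder on which $|t|$ is large. For $\sigma>0$, let $\cO(\sigma)$ be the space of smooth tensor fields which, together with each of their covariant derivatives, are $O(e^{-\sigma|t|})$ with respect to $\tilde g$. The \emph{error} of a chart $\varphi$ is
\[
h=r^{-2}(\varphi_*g-\ol g).
\]
The difference $\ol\nabla-\tilde\nabla$ is a $\tilde\nabla$-parallel tensor, so the chart has order $\tau$ if and only if $h\in\cO(\tau)$.

\begin{lem}\label{lem:ode}
Let $F\in\cO(\sigma)$ and $c\in\C$ with $|\re c|\neq\sigma$. Then $y'-cy=F$ has a solution $y\in\cO(\sigma)$.
\end{lem}

\begin{proof}
Take $y(t)=\int_{t_0}^te^{c(t-s)}F(s)\,ds$. Here $t_0=\pm\infty$ if $e^{-s\re c-\sigma|s|}$ is integrable along the end, and $t_0$ is finite otherwise. In both cases $y=O(e^{-\sigma|t|})$. Derivatives along the link commute with the integral, and $t$-derivatives are bounded by the equation.
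\end{proof}

\begin{lem}\label{lem:chart}
If a chart has error $h\in\cO(\tau)$ and $X\in\cO(\tau)$ is a vector field, then there is a chart with error in $h-\cK X+\cO(2\tau)$.
\end{lem}

\begin{proof}
Write $g$ for $\varphi_*g$. Cut $X$ off so that it vanishes near the boundary of the range of $\varphi$, and extend it by zero. Then $X$ and all its derivatives are bounded on the complete cylinder. So the flow $\psi_s$ of $-X$ exists and preserves the range of $\varphi$. For $0\leq s\leq1$, it changes $t$ by a bounded amount, and by Gronwall's inequality its derivatives of each order are uniformly bounded. Hence $\psi_s^*$ preserves $r^2\cO(2\tau)$, uniformly in $s$. In Taylor's formula
\[
\psi_1^*g=g-\cL_X\ol g-\cL_X(r^2h)+\int_0^1(1-s)\,\psi_s^*(\cL_X\cL_Xg)\,ds,
\]
the last two terms therefore lie in $r^2\cO(2\tau)$. The new chart is $\psi_1^{-1}\circ\varphi$.
\end{proof}

By a \emph{decaying TT-solution} we mean a finite sum of terms $y(t)e$, where $e$ is a TT-eigentensor for some $\kappa_i$ and $y$ is a solution of $y''+(n-2)y'=\kappa_iy$ which tends to zero along the end.

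\begin{lem}\label{lem:tt}
Let $\tau,\sigma>0$ with $\pm\sigma\notin\re I$. Suppose that $k\in\cO(\tau)$ is tangential and that
\[
\tr k,\qquad\delta k,\qquad k''+(n-2)k'-\Delta_Ek
\]
lie in $\cO(\sigma)$. Then $k\in k_0+\cO(\sigma)$ for a decaying TT-solution $k_0$.
\end{lem}

\begin{proof}
Let $\Lambda=\sigma^2+(n-2)\sigma+1$. We decompose $k$ along the eigenspaces of $\Delta_E$ on all symmetric 2-tensors of the link.

Let $w$ be the part of $k$ with eigenvalues above $\Lambda$, and let $F=w''+(n-2)w'-\Delta_Ew$. Where $y=\|w\|$ is positive, we have $yy'=(w,w')$ and $yy''\geq(w,w'')$, so that
\[
y''+(n-2)y'\geq\Lambda y-\|F\|.
\]
Choose $z=Ce^{-\sigma|t|}$ with $z\geq\|F\|$ on the half-cylinder and $z\geq y$ on its boundary. Then $z''+(n-2)z'\leq(\Lambda-1)z$, and wherever $y>z$,
\[
(y-z)''+(n-2)(y-z)'\geq\Lambda(y-z)>0.
\]
So $y-z$ has no positive maximum. Since it tends to zero, $\|w\|\leq Ce^{-\sigma|t|}$. The same argument applies to $\partial_t^j\Delta_E^lw$ for all $j,l$, and elliptic estimates on the link give $w\in\cO(\sigma)$.

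Finitely many eigenspaces remain. Let $P$ be the projection onto one of them, and let $T=(\tr,\delta)$. By \eqref{eq:comm}, $T$ intertwines $\Delta_E$ with a self-adjoint operator. So it maps different eigenspaces to orthogonal subspaces, and $\|TPk\|\leq\|Tk\|$. The same holds for the $t$-derivatives of $k$. As the eigenspace is finite-dimensional, the part of $Pk$ orthogonal to $\ker T$ lies in $\cO(\sigma)$.

Finally, if $e$ is a TT-eigentensor for $\kappa_i$, the coefficient $y=(k,e)$ satisfies
\[
(\partial_t-\xi_+(\kappa_i))(\partial_t-\xi_-(\kappa_i))\,y\in\cO(\sigma).
\]
By two applications of Lemma~\ref{lem:ode}, $y$ is the sum of an element of $\cO(\sigma)$ and a solution of the homogeneous equation. The latter tends to zero because $y$ does.
\end{proof}

\subsection{Doubling the order}

\begin{prop}\label{prop:double}
Let $\tau>0$ with $\tau\neq\frac12,1$ and $\pm2\tau\notin\re I$. If a Ricci-flat end has a chart of order $\tau$, then it has a chart with error in $k_0+\cO(2\tau)$, where $k_0$ is a decaying TT-solution.
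\end{prop}

\begin{proof}
We write $\equiv$ for equality modulo $\cO(2\tau)$.

\emph{Step 1: the radial components.} By Lemma~\ref{lem:ode}, the equations \eqref{eq:gauge} have a solution $X\in\cO(\tau)$. By Lemma~\ref{lem:chart}, we may thus assume that the error satisfies $h\equiv k$ with $k\in\cO(\tau)$ tangential.

The Ricci tensor is scale invariant, so $\ric_{e^{2t}(\tilde g+h)}$ is a smooth function of the 2-jet of $h$ which does not depend on $t$ explicitly. Taylor expansion of $\ric=0$ gives $\cR k\equiv\cR h\equiv0$. Integrating \eqref{eq:R1} and \eqref{eq:R2} from $t=\pm\infty$, we get for $u=\tr k$ that
\begin{equation}\label{eq:constraints}
u'+u\equiv0,\qquad\delta k+du\equiv0.
\end{equation}

\emph{Step 2: the trace.} By Lemma~\ref{lem:ode} and the first equation, $u\equiv e^{-t}b$ for some $b\in C^\infty(\wh M)$. Since $u\in\cO(\tau)$, this already means $u\equiv0$, unless the end is AC and $\tau<1<2\tau$. In that case, let $v$ be any solution of $\Delta v=(n-1)v$. The second equation and \eqref{eq:bochner} give
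\[
0\equiv(\delta k+du,dv)=(k,\nabla^2v)+(u,\Delta v)=(n-2)(u,v)\equiv(n-2)(b,v)\,e^{-t}.
\]
As $2\tau>1$, it follows that $(b,v)=0$. Hence $2(n-1-\Delta)a=b$ has a solution $a$. As $\tau<1$, the field $X_a$ lies in $\cO(\tau)$. By Lemma~\ref{lem:chart} and \eqref{eq:residual}, we may replace $k$ by the tangential tensor $k-\cK X_a$, whose trace is $\equiv0$. The relations $\cR k\equiv0$ and \eqref{eq:constraints} hold in the new chart as before.

\emph{Step 3: the tangential equation.} We now have $u\equiv0$, hence $\delta k\equiv0$ by \eqref{eq:constraints}, and \eqref{eq:R3} becomes
\[
k''+(n-2)k'-\Delta_Ek\equiv0.
\]
Lemma~\ref{lem:tt} with $\sigma=2\tau$ completes the proof.
\end{proof}

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
Let $\zeta=\zeta_-$ on an AC end and $\zeta=\zeta_+$ on a CS end. A decaying TT-solution $k_0$ is a combination of terms $e^{\alpha t}e$ with $\alpha\in I$ which tend to zero, and these lie in $\cO(\zeta)$. The only other possible terms are $te^{-(n-2)t/2}e$. They occur only on an AC end, and only if $-\frac{(n-2)^2}{4}$ is one of the $\kappa_i$. If the cone is nevertheless not resonance-dominated, then some $\kappa_j$ lies in $(-\frac{(n-2)^2}{4},0)$. In that case $\zeta\leq-\xi_+(\kappa_j)<\frac{n-2}{2}$, so these terms lie in $\cO(\zeta)$ too. Thus $k_0\in\cO(\zeta)$, except on a resonance-dominated AC end, where $\zeta=\frac{n-2}{2}$ and $k_0\in t\,\cO(\zeta)$.

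The end has some order $\tau>0$. After decreasing $\tau$, none of the numbers $2^j\tau$, $j\geq0$, lies in the countable set $\{1\}\cup\re I\cup\re(-I)$. Proposition~\ref{prop:double} gives a chart with error in $k_0+\cO(2\tau)$. If $2\tau<\zeta$, this chart has order $2\tau$, and we repeat the step with $2\tau$ in place of $\tau$. For $\zeta=\infty$, this reaches every finite order. Otherwise, $2\tau>\zeta$ after finitely many steps. The error is then in $\cO(\zeta)$, or in $t\,\cO(\zeta)$ on a resonance-dominated AC end.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:flat}]
The link has constant curvature one. On a TT-tensor $e$, we therefore have $\Delta_Ee=\nabla^*\nabla e+2e$ and $\nabla^i\nabla_je_{il}=(n-1)e_{jl}$. Integration by parts gives
\[
0\leq\frac13\int_{\wh M}|\nabla_ie_{jl}+\nabla_je_{li}+\nabla_le_{ij}|^2=\|\nabla e\|^2-2(n-1)\|e\|^2 .
\]
Hence $\kappa_i\geq2n$ for all $i$. Since $\xi_+(2n)=2$ and $\xi_-(2n)=-n$, we get $\zeta_+\geq2$ and $\zeta_-\geq n$, and the cone is not resonance-dominated. Theorem~\ref{thm:order} now applies.
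\end{proof}

\end{document}
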